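\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BB}{\mathbb{B}}
\title{Multistep ahead predictions at arbitrary horizons\\ and beyond local misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We expand the Kullback--Leibler risk of the Bayesian predictive distribution of $M$ target variables given $N$ data. Yano and Komaki (2015) did so up to $o(1)$ when $M$ is proportional to $N$ and the model is locally misspecified. For smooth models we remove both restrictions. The remainder is $O(M/\{N(N+M)\})$, and this order is attained. We also prove their formula at every horizon without smoothness, assuming differentiability in quadratic mean, a testing condition and a tail condition. The tail condition has a sharp exponent and is unnecessary for a correct model. We then determine when the Bayesian predictive distribution improves on the plug-in one. Finally, we show that asymptotically unbiased information criteria exist for all smooth regular models exactly when $M$ grows at most polynomially in $N$.
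\end{abstract}

\section{Introduction}

Let $z_1,\dots,z_{N+M}$ be independent observations with densities $f_1^*,\dots,f_{N+M}^*$. We observe the data $x^{(N)}=(z_1,\dots,z_N)$ and predict the target variables $y^{(M)}=(z_{N+1},\dots,z_{N+M})$. We call $M$ the horizon. A candidate model specifies densities $f_i(\cdot|\theta)$, $\theta\in\Theta\subset\mathbb R^d$, whose products over the data and over the targets are $p(x^{(N)}|\theta)$ and $q(y^{(M)}|\theta)$. The dependence on $i$ permits extrapolation. In curve fitting, for instance, $z_i$ is a noisy value of a curve at the $i$-th design point, and the targets may lie outside the range of the data.

With $q^*$ the true density of the targets, the Kullback--Leibler risk of a predictive distribution $\hat q$ is
\[
R(\hat q)=\E\log\frac{q^*(y^{(M)})}{\hat q(y^{(M)};x^{(N)})}.
\]
We study the Bayesian predictive distribution
\[
q_\pi(y^{(M)}|x^{(N)})=\frac{\int q(y^{(M)}|\theta)p(x^{(N)}|\theta)\pi(\theta)\,d\theta}{\int p(x^{(N)}|\theta)\pi(\theta)\,d\theta}
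\]
and compare it with the plug-in distribution $q_{\hat\theta}=q(\cdot|\hat\theta)$, where $\hat\theta$ is the maximum likelihood estimator.

Yano and Komaki (2015, Theorem 3.1) assume that $M=cN$ and that the truth is a point of a larger model, displaced by $h/\sqrt N$ from its best approximation in the candidate. They obtain
\begin{equation}\label{YK}
R(q_\pi)=\frac{1}{2N}h^\top Sh+\frac12\log\frac{\det(g^{(p)}+g^{(q)})}{\det g^{(p)}}+o(1).
\end{equation}
Here $g^{(p)}$ and $g^{(q)}$ are the candidate's Fisher information matrices for the data and the targets, and $S$ is recalled in Remark \ref{rem:S}. From \eqref{YK} they deduce that $q_\pi$ improves on $q_{\hat\theta}$, and they construct an asymptotically unbiased criterion, MSPIC. The journal version is Yano and Komaki (2017); our theorem numbers refer to the 2015 version.

Formula \eqref{YK} does not cover short horizons, where the risk itself is $o(1)$, or horizons much longer than $N$. Nor does it cover a candidate that is wrong by a fixed amount. We give an expansion that is uniform over all these cases and has a remainder of optimal order (Theorem \ref{thm:smooth}). We also prove \eqref{YK} at all horizons, and for misspecification vanishing at any rate, without differentiating the log-likelihood (Theorem \ref{thm:dqm}). A special case is that the one-step risk in a correct i.i.d.\ model is $(1+o(1))d/(2N)$ under the hypotheses of the Bernstein--von Mises theorem alone.

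Section 2 fixes the notation and the assumptions. Section 3 contains the two expansions and the comparison with the plug-in distribution. Section 4 treats information criteria, Section 5 gives examples showing sharpness, and Section 6 concludes. The longer proofs are in the appendix.

\section{Notations and Assumptions}

The horizon $M\ge1$ and all densities may depend on $N$, while $d$, $\Theta$ and the prior density $\pi$ are fixed. Assumptions are uniform in $N$ and $i$. The letters $C$ and $c$ denote positive constants that depend only on the assumptions, and $\log_+=\max(\log,0)$. Probability and expectation without a subscript refer to the truth. Put
\begin{gather*}
\ell_i(\theta)=\log\frac{f_i^*(z_i)}{f_i(z_i|\theta)},\qquad Z_n(\theta)=\exp\Big\{-\sum_{i\le n}\ell_i(\theta)\Big\},\\
K_n(\theta)=\sum_{i\le n}\E\ell_i(\theta),\qquad F_n=-\E\log\int Z_n(\theta)\pi(\theta)\,d\theta .
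\end{gather*}
When these are finite, $R(q_\pi)=F_{N+M}-F_N$.

We use two sets of assumptions. The first, (S), concerns smooth models and does not require the truth to be near the candidate.
\begin{itemize}
\item[(S1)] $\Theta$ is compact and convex with nonempty interior, and $\pi$ is positive and $C^\infty$ on $\Theta$. Each $\ell_i$ is $C^\infty$, and $\sup_{N,i}\E\|\ell_i\|_{C^k(\Theta)}^k<\infty$ for every $k$.
\item[(S2)] There is $c_0>0$ such that, for $n\in\{N,N+M\}$, $K_n$ has a minimizer $\theta_n$ at distance at least $c_0$ from the boundary, and $K_n(\theta)-K_n(\theta_n)\ge c_0n|\theta-\theta_n|^2$ on $\Theta$.
\end{itemize}
Under (S) we write $J_n=\nabla^2K_n(\theta_n)$, $V_n=\sum_{i\le n}\operatorname{Cov}\nabla\ell_i(\theta_n)$, and
\[
\Phi_n=K_n(\theta_n)+\tfrac12\log\det J_n-\tfrac12\tr(J_n^{-1}V_n)-\log\pi(\theta_n).
\]

The second set, (Q), concerns a full model $f_{i,\omega}=f_i(\cdot|\omega)$ with $\omega=(\theta,\gamma)\in\Omega$. The candidate is the submodel $\gamma=0$, and we identify $\theta$ with $(\theta,0)$. The origin is interior to both $\Theta$ and $\Omega$. The truth is $f_i^*=f_{i,\omega^*}$, where $\omega^*=\omega^*_N\to0$ at an arbitrary rate.
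\begin{itemize}
\item[(Q1)] There are scores $s_i$ such that, as $\omega\to0$,
\[
\sup_{N,i}\big\|\sqrt{f_{i,\omega}}-(1+\tfrac12\omega^\top s_i)\sqrt{f_{i,0}}\big\|_2=o(|\omega|),
\]
and the $|s_i|^2$ are uniformly integrable under the $f_{i,0}$.
\end{itemize}
Let $g_i=\E_0s_is_i^\top$ and $G_n=\sum_{i\le n}g_i$. A bar denotes the $\theta$-block of a matrix.
\begin{itemize}
\item[(Q2)] For $n\in\{N,N+M\}$ we have $\bar G_n\succeq c_0nI$. For every $\epsilon>0$ there are $c_\epsilon>0$ and events $\mathcal A_n$, determined by $z_1,\dots,z_n$, such that for large $N$
\[
\mathrm P(\mathcal A_n^c)+\int_{|\theta|>\epsilon}\mathrm P_\theta(\mathcal A_n)\pi(\theta)\,d\theta\le e^{-c_\epsilon n}.
\]
\item[(Q3)] The probability density $\pi$ is continuous and positive at $0$.
\end{itemize}
Suppose that the data are i.i.d.\ and that the targets are i.i.d., each from a fixed family. Then the events in (Q2) exist if both families admit uniformly consistent tests of $\theta=0$ against $|\theta|>\epsilon$. Indeed, take a test on a block of fixed size with error probabilities at most $1/4$. Its error under $\omega^*$ is eventually at most $1/3$. Apply Hoeffding's inequality to a majority vote over disjoint blocks of the data, or of the targets if $n>2N$. For a single correct i.i.d.\ model, (Q) thus reduces to the hypotheses of van der Vaart (1998, Theorem 10.1).

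Under misspecification we also use the following tail condition.
\begin{itemize}
\item[(T$_k$)] $\displaystyle\sup_{N,i}\int f_{i,\omega}\log_+^k\frac{f_{i,\omega}}{4f_{i,\theta}}=o(|\omega|^2+|\theta|^2)$ as $(\omega,\theta)\to0$.
\end{itemize}
Given (Q1), Lemma \ref{lem:one} shows that (T$_2$) implies (T$_1$). It also shows that (T$_1$) is equivalent to the usual quadratic approximation
\begin{equation}\label{KLquad}
\KL(f_{i,\omega}\|f_{i,\theta})=\tfrac12(\theta-\omega)^\top g_i(\theta-\omega)+o(|\omega|^2+|\theta|^2).
\end{equation}
Conditions of this kind are standard for comparing Kullback--Leibler and Hellinger distances; see Wong and Shen (1995) and Kaji (2026). Finally, put
\[
Q_n(\theta)=\tfrac12(\theta-\omega^*)^\top G_n(\theta-\omega^*),\qquad\theta\in\mathbb R^d.
\]

\section{Multistep ahead predictions at arbitrary horizons}

We first expand the risk for smooth models, then dispense with smoothness, and then turn to the plug-in distribution.

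\begin{thm}\label{thm:smooth}
Assume (S). There is a constant $C$ such that, for all $N\ge1$ and $M\ge1$,
\[
\big|R(q_\pi)-(\Phi_{N+M}-\Phi_N)\big|\le\frac{CM}{N(N+M)}.
\]
The order of the bound is attained for every sequence of horizons.
\end{thm}
The bound is proved in the appendix, and Example \ref{ex:normal} shows that it is attained.

\begin{rem}
The remainder is $O(N^{-2})$ for fixed $M$, and it is $O(N^{-1})$ however large $M$ is. If all $N+M$ observations have the same distribution and the same model, the theorem gives
\[
R(q_\pi)=M\min_\theta\KL(f^*\|f_\theta)+\frac d2\log\Big(1+\frac MN\Big)+O\Big(\frac{M}{N(N+M)}\Big),
\]
whatever the misspecification. When the data and the targets differ, $\theta_{N+M}$ may be far from $\theta_N$. The trace terms and the prior then contribute at constant order, although both are absent from \eqref{YK}.
\end{rem}

\begin{rem}
The form of $\Phi_n$ is familiar from Clarke and Barron (1990) and, under misspecification, from Takeuchi (1976), Lv and Liu (2014) and Watanabe (2018). One-step expansions are due to Komaki (1996, 2015), Hartigan (1998) and, under covariate shift, Shimodaira (2000). Bondaschi and Gastpar (2024) treat blocks of Bernoulli variables, and Vituri and Feder (2026) treat the minimax regret for blocks under misspecification. The contribution of Theorem \ref{thm:smooth} is a single expansion of the risk, with a sharp remainder, for all horizons and for unequal, misspecified distributions.
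\end{rem}

\begin{thm}\label{thm:dqm}
Assume (Q) and one of the following:
\begin{itemize}
\item[(i)] $\omega^*=0$, with $M$ arbitrary;
\item[(ii)] (T$_1$) holds and $\liminf M/N>0$;
\item[(iii)] (T$_2$) holds, with $M$ arbitrary.
\end{itemize}
Then, as $N\to\infty$,
\begin{equation}\label{dqm}
R(q_\pi)=\min Q_{N+M}-\min Q_N+\frac12\log\frac{\det\bar G_{N+M}}{\det\bar G_N}+o\Big(\frac M{N+M}+M|\omega^*|^2\Big).
\end{equation}
In (ii) and (iii) the exponent of the tail condition cannot be lowered, and its $o(\cdot)$ cannot be replaced by $O(\cdot)$.
\end{thm}
The expansion is proved in the appendix. The last assertion is Example \ref{ex:tail}.

\begin{rem}\label{rem:S}
Let $G'=G_{N+M}-G_N$ and $v=\omega^*-\operatorname{argmin}Q_N$. Then
\[
\min Q_{N+M}-\min Q_N=\tfrac12\min_{u\in\mathbb R^d}\{u^\top\bar G_Nu+(v-u)^\top G'(v-u)\}.
\]
If $G'$ is invertible, this equals $v^\top Sv/2$ with $S=\{G'^{-1}+\operatorname{diag}(\bar G_N^{-1},0)\}^{-1}$. Thus \eqref{YK} is the case $M=cN$, $\omega^*=O(N^{-1/2})$ of (ii), with $h=\sqrt N\,v$ to first order. Yano and Komaki leave their regularity conditions implicit; their proof expands the log-likelihood and the maximum likelihood estimators. Sei and Komaki (2007) obtain a formula of the same shape for locally asymptotically mixed normal models.
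\end{rem}

\begin{rem}
For a correct i.i.d.\ model, case (i) gives
\[
R(q_\pi)=\frac d2\log\Big(1+\frac MN\Big)+o\Big(\frac M{N+M}\Big),
\]
even if all divergences between distinct members are infinite (Example \ref{ex:support}). Clarke and Barron (1990) assume a twice differentiable log-likelihood, and an expansion of $F_n$ with error $o(1)$ determines the one-step risks only on average over $n$. Here each one-step risk is determined. We do not know of an earlier proof of this under (Q) alone. Our lower bound on the marginal likelihood adapts a small-ball argument of Ibragimov and Has'minskii (1981, Section I.5).
\end{rem}

The next theorem extends the comparison in Yano and Komaki (2015, Theorem 3.3). Write $n=N+M$, $W=K_n(\theta_N)-K_n(\theta_n)\ge0$, and
\[
D=\tfrac12\big[\tr\{(J_n-J_N)J_N^{-1}V_NJ_N^{-1}\}+\tr(J_n^{-1}V_n)-\tr(J_N^{-1}V_N)-\log\det(J_N^{-1}J_n)\big].
\]

\begin{thm}\label{thm:plug}
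Assume (S). Uniformly in $M$,
\begin{equation}\label{gap}
R(q_{\hat\theta})-R(q_\pi)=W+D+O\big(\sqrt{nW}/N+M/N^2\big).
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(a)] If $V_N\succeq c_1NI$ for some $c_1>0$, there is $C_0$ such that $R(q_\pi)<R(q_{\hat\theta})$ whenever $N\ge C_0$ and $M\ge C_0N$.
\item[(b)] If $M/N$ is bounded, the difference is $(1+o(1))W+D+o(1)$ with $D$ bounded. In particular, it diverges when $\sqrt N|\theta_n-\theta_N|\to\infty$.
\item[(c)] If $V_N\succeq J_N$ and $V_n-V_N\succeq J_n-J_N$, then $D\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $K'=K_n-K_N$, so that $R(q_{\hat\theta})=\E K'(\hat\theta)$. Apply Lemma \ref{lem:smooth}(c), with sample size $N$, to the functional $K'(\theta(\kappa))/M$. Since $\nabla K'(\theta_N)=\nabla K_n(\theta_N)$, we get
\[
R(q_{\hat\theta})=K'(\theta_N)+\tfrac12\tr\{\nabla^2K'(\theta_N)J_N^{-1}V_NJ_N^{-1}\}+O\big(|\nabla K_n(\theta_N)|/N+M/N^2\big).
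\]
Put $\tau=|\theta_n-\theta_N|$. By (S2), $\tau^2\le W/(c_0n)$. Both $\nabla K_n(\theta_N)$ and $\nabla^2K_n(\theta_N)-J_n$ are $O(n\tau)$, and $\log\{\pi(\theta_n)/\pi(\theta_N)\}=O(\tau)$. Subtracting the expansion of Theorem \ref{thm:smooth} gives \eqref{gap}.

For (a), the remainder in \eqref{gap} is at most $W/2+Cn/N^2$ in absolute value, while $D\ge cn/N-C-C\log(n/N)$. For (b), the remainder is $O((W+1)/\sqrt N)$. For (c), choose coordinates in which $J_N=I$ and put $A=J_n-I$, so that $I+A\succ0$. Then
\begin{align*}
2D&=\tr\{A^2(I+A)^{-1}V_N\}+\tr\{(I+A)^{-1}(V_n-V_N)\}-\log\det(I+A)\\
&\ge\tr A-\log\det(I+A)\ge0.\qedhere
\end{align*}
\end{proof}

\begin{rem}
By (a), the Bayesian predictive distribution is the better one at sufficiently long horizons, for any prior and misspecification allowed there. At a fixed ratio $M/N$ it can be worse (Example \ref{ex:normal}). Hence the dominance found under local misspecification does not hold in general.
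\end{rem}

\section{Information criteria at arbitrary horizons}

We now estimate the risk when the truth is a point $\omega^*$ of a full model, not necessarily close to the candidate. Our assumption (F) has two parts.
\begin{itemize}
\item[(F1)] $\Omega$ is compact and convex. For each $i$ the densities $f_{i,\omega}$ have a common support and are $C^\infty$ in $\omega$. For every $k$,
\[
\sup_{N,i,\omega}\E_\omega\|\log f_i(z_i|\cdot)-\log f_i(z_i|\omega)\|^k_{C^k(\Omega)}<\infty .
\]
Also $\sum_{i\le N}\KL(f_{i,\omega}\|f_{i,\omega'})\ge c_0N|\omega-\omega'|^2$ for all $\omega,\omega'\in\Omega$.
\item[(F2)] (S) holds uniformly for $\omega^*$ in an open set $\Omega_1$ whose closure is interior to $\Omega$.
\end{itemize}
Fix a compact set $\Omega_0\subset\Omega_1$ and a smooth function $\chi$, compactly supported in $\Omega_1$ and equal to one on $\Omega_0$. Let $\psi(\omega)$ be $\chi(\omega)$ times the value of $\Phi_{N+M}-\Phi_N$ when the truth is $\omega$. Let $\hat\omega$ be the maximum likelihood estimator in the full model, computed from the data. Define
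\[
\cB\varphi(\omega)=\E_\omega\varphi(\hat\omega)-\varphi(\omega),\qquad\hat R_k=\sum_{j=0}^k\{(-\cB)^j\psi\}(\hat\omega).
\]
The proposed criterion is $2\hat R_k$.

\begin{thm}\label{thm:ic}
(a) Assume (F). For every $k\ge0$ and all $N$ and $M$,
\[
\sup_{\omega^*\in\Omega_0}\big|\E\hat R_k-R(q_\pi)\big|\le C_k\Big\{\frac M{N^{k+1}}+\frac M{N(N+M)}\Big\}.
\]
(b) Suppose that $M=M_N$ is not $O(N^k)$ for any $k$. Then there is a model satisfying (F) in which every estimator $\hat R$ based on the data has
\[
\limsup_{N\to\infty}\sup_{\omega^*\in\Omega_0}|\E\hat R-R(q_\pi)|=\infty .
\]
\end{thm}
The proof is in the appendix. One bootstrap step therefore gives asymptotic unbiasedness for $M=o(N^2)$, and finitely many steps suffice for any polynomial horizon.

\begin{rem}
In normal linear regression with known variance and a flat prior, and without the truncations, $\psi$ is quadratic and $2\hat R_1$ is MSPIC. The bias correction used here is the iterated bootstrap of Hall and Martin (1988); see also Koltchinskii (2020). The link between bias and polynomial approximation used for (b) is classical; see Jiao and Han (2020). Theorem \ref{thm:smooth} is what allows these tools to be applied to the predictive risk.
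\end{rem}

\section{Examples}

\begin{ex}[The remainder, and failure of dominance]\label{ex:normal}
Let the truth be $N(0,\sigma^2)$ and the model be $N(\theta,1)$, $|\theta|\le1$, with $\pi(\theta)\propto e^{-\theta^2/2}$. Then $\theta_n=0$, $J_n=n$ and $V_n=n\sigma^2$. Extending the integral over $\theta$ to $\mathbb R$ changes $F_n$ by $O(e^{-cn})$, so
\[
F_n-\Phi_n=\text{const}+\frac12\log\Big(1+\frac1n\Big)+\frac{\sigma^2}{2(n+1)}+O(e^{-cn}).
\]
Uniformly in $M$, the remainder in Theorem \ref{thm:smooth} is thus
\[
-(1+o(1))\,\frac{1+\sigma^2}{2}\,\frac{M}{N(N+M)}.
\]
For $M=cN$ we have $W=0$ and $2D=c\sigma^2-\log(1+c)$. For every $c$, the plug-in distribution is therefore asymptotically better when $\sigma^2<c^{-1}\log(1+c)$.
\end{ex}

\begin{ex}[Infinite divergences]\label{ex:support}
Let the observations be i.i.d.\ with density $\frac{15}{16}\{1-(z-\theta)^2\}_+^2$ and true value $\theta=0$. The square root of the density is Lipschitz and compactly supported, which gives (Q1). The sample mean gives (Q2). Any plug-in distribution has infinite risk unless its estimator equals the true value almost surely. By Theorem \ref{thm:dqm}(i), any prior satisfying (Q3) has risk $(1+o(1))\frac12\log(1+M/N)$, at every horizon.
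\end{ex}

\begin{ex}[Sharpness of the tail conditions]\label{ex:tail}
Fix $k\in\{1,2\}$. Let $\Theta=[-1,1]\cup[2,3]$ carry the uniform prior, and let $|\gamma|\le1$. A datum is an independent pair $(u,w)$ with $u\sim N(\theta,1)$ and $w\in\{0,1,\dots\}$.
\begin{itemize}
\item For $\theta\le1$, $w$ equals $\lceil\gamma^{-2}\rceil$ with probability $|\gamma|^{2k+2}$, and otherwise has the geometric law $(1-e^{-11})e^{-11j}$.
\item For $\theta\ge2$, $w$ has the law $2^{-j-1}$.
\end{itemize}
A target is the pair $(u,\mathbf 1\{\theta\ge2\})$. Take $\omega^*=(0,N^{-1/2})$.

Assumption (Q) holds, with score $(u,0)$ and tests based on the mean $\bar u$. The integral in (T$_{k'}$) is $O(|\gamma|^{2k+2-2k'})+o(|\omega|^2+|\theta|^2)$. So (T$_{k'}$) holds for $0<k'<k$, and (T$_k$) holds with $O$ in place of $o$.

Let $\Pi$ be the posterior. The risk is $-\E\log\Pi([-1,1])$ plus the risk in the correct model $N(\theta,1)$, $|\theta|\le1$. By case (i), the second term already equals the right side of \eqref{dqm}. With probability at least $cN^{-k}$, some $w_i$ equals $N$ and $|\bar u|\le1$. The posterior odds of $[2,3]$ are then at least
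\[
\tfrac12e^{-8N}2^{-N}e^{(11-\log2)N}\ge e^N\qquad(N\ge2).
\]
Hence the first term is at least $cN^{1-k}$. This contradicts \eqref{dqm} for $k=1$, $M=N$, and for $k=2$, $M=1$.
\end{ex}

\section{Discussion and Conclusion}

For smooth models, the multistep risk has one expansion that is valid for every horizon and every size of misspecification. Near the model, the formula of Yano and Komaki requires only differentiability in quadratic mean, tests and a tail condition. That condition involves one logarithmic moment at long horizons, two at short horizons, and none when the model is correct.

Some restrictions remain. The observations are independent, the dimension is fixed and the prior is proper. Under fixed misspecification we need smoothness and a unique, nondegenerate best approximating point, so ties and singular models are not covered. Theorem \ref{thm:ic} concerns bias only, and we make no claim about the risk after selection.

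\appendix
\section{Appendix}

We prove three lemmas and then the theorems. The first lemma serves Theorems \ref{thm:smooth}, \ref{thm:plug} and \ref{thm:ic}. The other two serve Theorem \ref{thm:dqm}.

Under (S), regard $\ell_i$ as a random element of the Sobolev space $W^{s,2}$ on the interior of $\Theta$. This Hilbert space embeds in $C^r(\Theta)$ for $s>r+d/2$, and we take $s$ as large as each argument requires. Put $\kappa_n=K_n/n$ and $\xi=n^{-1}\sum_{i\le n}(\ell_i-\E\ell_i)$. Let $\mu_n$ be the average of the laws of $\ell_i-\E\ell_i$, $i\le n$, and let $\zeta,\zeta'$ be independent with law $\mu_n$.

\begin{lem}\label{lem:smooth}
Assume (S) and let $n\in\{N,N+M\}$. There is $\rho>0$ such that the following hold uniformly on the ball $\|\kappa-\kappa_n\|\le\rho$.

(a) The function $\kappa$ has a unique minimizer $\theta(\kappa)$, which has bounded Fr\'echet derivatives up to any prescribed order.

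(b) We have
\[
-\log\int e^{-n\kappa}\pi\,d\theta=n\Gamma_0(\kappa)+\frac d2\log\frac n{2\pi}+\Gamma_1(\kappa)+\frac{\Gamma_2(\kappa)}n+O(n^{-2}),
\]
where $\Gamma_0=\min\kappa$ and $\Gamma_1=\frac12\log\det\nabla^2\kappa(\theta(\kappa))-\log\pi(\theta(\kappa))$. All three functionals have bounded derivatives up to any prescribed order.

(c) For every $j$, $\E\|\xi\|^j\le C_jn^{-j/2}$. If a functional $\Gamma$ has bounded derivatives up to order six on the ball, then, with derivatives taken at $\kappa_n$,
\begin{align*}
\E[\Gamma(\kappa_n+\xi);\|\xi\|\le\rho]={}&\Gamma(\kappa_n)+\frac1{2n}\E\Gamma''[\zeta,\zeta]\\
&+\frac1{n^2}\E\Big\{\frac16\Gamma'''[\zeta,\zeta,\zeta]+\frac18\Gamma^{(4)}[\zeta,\zeta,\zeta',\zeta']\Big\}+O(n^{-3}).
\end{align*}
\end{lem}

\begin{proof}
By (S2), $\nabla^2\kappa_n(\theta_n)\succeq2c_0I$. As third derivatives are bounded, $\nabla^2\kappa_n\succeq\frac32c_0I$ on a ball of fixed radius about $\theta_n$. Outside that ball, $\kappa_n$ exceeds its minimum by a fixed amount. Both properties persist, with smaller constants, under small $C^2$ perturbations. The implicit function theorem gives (a).

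Part (b) is Laplace's expansion at a well-separated, nondegenerate interior minimum (see Tierney and Kadane, 1986). Its remainder depends only on the separation constants and on bounds for finitely many derivatives. The coefficient $\Gamma_2$ is a polynomial in the inverse Hessian and in the derivatives of $\kappa$ and $\log\pi$ at $\theta(\kappa)$. So (a) gives the stated bounds.

The moment bound in (c) is the Marcinkiewicz--Zygmund inequality in Hilbert space. It shows that $\mathrm P(\|\xi\|>\rho)$ is smaller than every power of $1/n$. Expand $\Gamma$ to order five, with expected remainder $O(n^{-3})$, and remove the indicator from the polynomial part. In the resulting multiple sums, a term has mean zero if some index occurs exactly once. Terms of degree four with a single index contribute $O(n^{-3})$, as do all terms of degree five. The three pairings in degree four give the coefficient $3/4!=1/8$.
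\end{proof}

In the next lemma we fix one observation, omit the index $i$, and let $f^*=f_\omega$. We write
\[
H(f,f')=\|\sqrt f-\sqrt{f'}\|_2,\qquad T(f)=\int f^*\log_+\frac{f^*}{4f}.
\]
The functional $T$ is convex. In Lemmas \ref{lem:one} and \ref{lem:marg}, the constants $C$ and those implied by $O(\cdot)$ do not depend on $\eta$ unless marked.

\begin{lem}\label{lem:one}
Assume (Q1). For $\eta\in(0,1/2)$ there is $\epsilon_\eta>0$ such that the following hold whenever $|\omega|\le\epsilon\le\epsilon_\eta$.

(a) There is a vector function $b$, with $|b|\le C_\eta$ and $\E b=0$, such that for $|\theta|\le\epsilon_\eta$
\[
\int f_\theta e^{-(\theta-\omega)^\top b}\le\exp\{-\tfrac12(\theta-\omega)^\top g(\theta-\omega)+C\eta(|\theta|^2+|\omega|^2)\}.
\]

(b) For a probability measure $\nu$ on $\Theta$, put $f_\nu=\int f_\theta\,d\nu$ and
\[
m=\int_{|\theta|\le\epsilon}\theta\,d\nu,\qquad v=|\omega|^2+\int_{|\theta|\le\epsilon}|\theta|^2d\nu,\qquad\cE=\eta v+\eta^{-1}\nu(|\theta|>\epsilon).
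\]
Then $\mathrm P(f_\nu<f^*/4)\le C\cE$, and
\[
\KL(f^*\|f_\nu)=\tfrac12(m-\omega)^\top g(m-\omega)+T(f_\nu)+O(\cE).
\]
\end{lem}

\begin{proof}
Let $s^A=s\mathbf 1\{|s|\le A\}$ and $b=s^A-\E s^A$. Condition (Q1) gives $\E_0s=0$ and $H(f^*,f_0)\le C|\omega|$. Hence
\[
\|s\sqrt{f_0}-b\sqrt{f^*}\|_2\le2\|(s-s^A)\sqrt{f_0}\|_2+CA|\omega|.
\]
Put $u_\theta=(\theta-\omega)^\top b$ and $e_\theta=(1+u_\theta)f^*$. Choose $A$ large and then $\epsilon_\eta$ small. By (Q1) and $\sqrt{1+u}=1+u/2+O(u^2)$, we obtain for $|\theta|\le\epsilon_\eta$
\begin{equation}\label{lin}
|u_\theta|\le\eta,\qquad\|\E bb^\top-g\|\le\eta,\qquad H(f_\theta,e_\theta)\le\eta(|\theta|+|\omega|).
\end{equation}
Each $e_\theta$ is a density, and $e_\theta$ is affine in $\theta$.

For (a), we have $\int e_\theta e^{-u_\theta}=1-\frac12\E u_\theta^2+O(\eta\E u_\theta^2)$. With $H=H(f_\theta,e_\theta)$, the Cauchy--Schwarz inequality gives
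\[
\Big|\int(f_\theta-e_\theta)(e^{-u_\theta}-1)\Big|\le C\{H(\E u_\theta^2)^{1/2}+H^2\}.
\]
Now use \eqref{lin} and $1+x\le e^x$.

For (b), compare $f_\theta$ with $e_\theta$ when $|\theta|\le\epsilon$, and with $e_0$ otherwise. The $\nu$-mixture of these comparison densities is $e_m$. Joint convexity of $H^2$ gives
\[
H^2(f_\nu,e_m)\le2\eta^2v+2\nu(|\theta|>\epsilon)\le2\eta\cE .
\]
Since $e_m\ge f^*/2$, the probability bound follows.

Let $\phi(y)=y^2-1-2\log\max(y,1/2)$ for $y\ge0$. For every density $f$,
\[
\KL(f^*\|f)=\int f^*\phi\big(\sqrt{f/f^*}\big)+\int_{f^*=0}f+T(f).
\]
We have $|\phi'(y)|\le6|y-1|$ almost everywhere, and $T(e_m)=0$. Also $\int_{f^*=0}f_\nu\le H^2(f_\nu,e_m)$ and $H(e_m,f^*)\le C\sqrt v$. So the Cauchy--Schwarz inequality gives
\[
\KL(f^*\|f_\nu)=T(f_\nu)+\KL(f^*\|e_m)+O\big(H^2(f_\nu,e_m)+\sqrt v\,H(f_\nu,e_m)\big).
\]
The last term is $O(\cE)$. Finally, $\KL(f^*\|e_m)=\frac12\E u_m^2+O(\eta v)$, and \eqref{lin} completes the proof.
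\end{proof}

Taking $\nu$ to be a point mass shows that (T$_1$) is equivalent to \eqref{KLquad}. With the inequality $\log_+x\le\log_+^2x+\mathbf 1\{x>1\}$, it also shows that (T$_2$) implies (T$_1$). Define
\[
\Psi_n=\min Q_n+\tfrac12\log\det\bar G_n-\tfrac d2\log(2\pi e)-\log\pi(0).
\]

\begin{lem}\label{lem:marg}
Assume (Q). Let $n=n_N$ be any sequence such that $n=N+M$ or $N\le n\le\min(2N,N+M)$, and put $a=1+n|\omega^*|^2$.

(a) If $\omega^*=0$ or (T$_1$) holds, then $F_n=\Psi_n+o(a)$.

(b) If $\omega^*=0$ or (T$_2$) holds, and $n<N+M$, then
\[
F_{n+1}-F_n=\Psi_{n+1}-\Psi_n+o(a/n).
\]
\end{lem}

\begin{proof}
Write $\omega=\omega^*$ and $Z=Z_n$. For $n\le2N$, (Q2) at $N$ implies (Q2) at $n$ with halved constants. Fix $\beta>0$ with $\bar G_n\succeq8\beta nI$. Let $\theta_*$ minimize $Q_n$ and put $Q_*=Q_n(\theta_*)$. Then $|\theta_*|\le C|\omega|$ and $Q_*\le Ca$, and we have $a=o(n)$. By passing to subsequences, we may assume that $a$ is either bounded or tends to infinity.

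Fix a small $\eta$. Take $\epsilon\le\epsilon_\eta$ so small that $\pi(0)/2\le\pi\le2\pi(0)$ on $\BB=\{|\theta|\le\epsilon\}\subset\Theta$. Limits are taken as $N\to\infty$ with $\eta$ and $\epsilon$ fixed. Put
\[
\cI=n^{d/2}\int Z\pi,\qquad\cI_0=n^{d/2}\int_\BB Z\pi,\qquad\Lambda=\log(\cI/\cI_0).
\]
Let $\Pi$ be the posterior given $z_1,\dots,z_n$, and let $\Pi_0$ be $\Pi$ conditioned on $\BB$. Then $\Pi(\BB)=e^{-\Lambda}$ and $\Pi(\BB^c)\le\Lambda$. Let $m$, $v$ and $\cE$ be as in Lemma \ref{lem:one}(b) with $\nu=\Pi$.

\medskip\noindent\emph{Step 1: an upper bound on $\cI_0$.}
Let $U=\sum_{i\le n}b_i(z_i)$. By Lemma \ref{lem:one}(a),
\[
Y(\theta)=Z(\theta)\exp\{-(\theta-\omega)^\top U+Q_n(\theta)-C\eta n(|\theta|^2+|\omega|^2)\}
\]
has mean at most one for $\theta\in\BB$. Put $\delta(\theta)=n|\theta-\theta_*|^2$. Then
\begin{gather*}
Q_n\ge Q_*+4\beta\delta,\qquad n(|\theta|^2+|\omega|^2)\le2\delta+Ca,\\
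|(\theta-\omega)^\top U|\le\beta\delta+\eta a+C|U|^2/(\eta n).
\end{gather*}
For small $\eta$ it follows that
\[
Ze^{\beta\delta}\le Ye^{-\beta\delta}\exp\{-Q_*+C\eta a+C|U|^2/(\eta n)\}.
\]
Define $X=C|U|^2/(\eta n)+\log_+(n^{d/2}\int_\BB Ye^{-\beta\delta}\pi)$. The $b_i$ are bounded and centered, and the quantity under the logarithm has bounded mean. So each moment of $X$ is bounded, by a constant that depends on $\eta$ but not on $\epsilon$. Jensen's inequality now gives
\begin{equation}\label{upper}
\log\cI_0+\beta\int\delta\,d\Pi_0\le\log\Big(n^{d/2}\int_\BB Ze^{\beta\delta}\pi\Big)\le-Q_*+C\eta a+X .
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound on $\cI_0$.}
Suppose first that $\omega=0$, so that $a=1$ and $\theta_*=0$. Let $B_j$, $j\ge0$, be the ball of radius $2^{-j}n^{-1/2}$ about $0$. Squared Hellinger distance is subadditive over products, so $\mathrm P(Z(\theta)<1/4)\le Cn|\theta|^2$. Let $j_1$ be the least $j$ such that, for every $j'\ge j$, the set $\{Z<1/4\}$ occupies at most a quarter of the volume of $B_{j'}$. Markov's inequality and a union bound give
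\begin{equation}\label{smallball}
\mathrm P(j_1>j)\le C4^{-j},\qquad-\log\cI_0\le C+Cj_1 .
\end{equation}

Suppose instead that (T$_1$) holds. Let $\nu$ be uniform on the ball of radius $n^{-1/2}$ about $\theta_*$. By Jensen's inequality, $-\log\cI_0\le C+L'+L''$, where
\[
L'=\sum_{i\le n}\int\min(\ell_i,\log4)\,d\nu,\qquad L''=\sum_{i\le n}\int(\ell_i-\log4)_+\,d\nu .
\]
The inequality $\min(1/x,4)\le2-x+9(\sqrt x-1)^2$ gives
\[
\E\min(e^{\ell_i(\theta)},4)\le1+10H^2(f_i^*,f_{i,\theta}).
\]
By independence and Jensen's inequality, $\E e^{L'}\le e^{Ca}$. Condition (T$_1$) gives $\E L''=o(a)$, and (T$_2$) gives $\operatorname{Var}L''=o(a)$. By \eqref{KLquad}, $\E(L'+L'')=Q_*+O(1)+o(a)$.

In both cases, then,
\begin{equation}\label{lower}
-\E\log\cI_0\le Q_*+O(1)+o(a),
\end{equation}
and $(-\log\cI_0)_+$ is uniformly integrable if $a$ is bounded.

We may also apply \eqref{upper} with one fixed value $\eta_0$ in place of $\eta$, after requiring $\epsilon\le\epsilon_{\eta_0}$. This gives bounds whose constants are free of $\eta$. For large $N$,
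\begin{equation}\label{mom}
\E\int|\theta|^2d\Pi_0\le Ca/n .
\end{equation}
When $\omega=0$, \eqref{smallball} shows in the same way that $n\int|\theta|^2d\Pi_0$ and $\log_+\cI_0$ have second moments at most $C$.

\medskip\noindent\emph{Step 3: the complement of $\BB$.}
Put $\cI_1=\cI-\cI_0$. By (Q2), there is $\lambda>0$ such that $\mathrm P(\mathcal A_n^c)\le e^{-4\lambda n}$ and $\E[\cI_1;\mathcal A_n]\le n^{d/2}e^{-4\lambda n}$. So $X'=\log_+(e^{2\lambda n}\cI_1)$ vanishes except with exponentially small probability. Since $\E\cI_1\le n^{d/2}$, the moments of $X'$ grow at most polynomially. By the Cauchy--Schwarz inequality they are in fact exponentially small. Moreover,
\[
\Lambda\le X'+\log(1+e^{-2\lambda n}/\cI_0)\le X'+e^{-\lambda n}+(-\log\cI_0-\lambda n)_+ .
\]
If $\omega=0$, then \eqref{smallball} shows that $\E\Lambda^2$ is exponentially small.

Under (T$_1$), the last term is at most $(C+L'-\lambda n/2)_++(L''-\lambda n/2)_+$. The first summand has exponentially small mean, because $\E e^{L'}\le e^{o(n)}$. The second has mean at most $\E L''$, and also at most $\operatorname{Var}L''/(\lambda n)$ once $\E L''\le\lambda n/4$. Thus
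\begin{equation}\label{far}
\E\Lambda=o(a)\ \text{ in case (a)},\qquad\E\Lambda=o(a/n)\ \text{ in case (b)}.
\end{equation}

\medskip\noindent\emph{Step 4: the limits.}
We have $F_n=\frac d2\log n-\E\log\cI_0-\E\Lambda$ and $m=\Pi(\BB)\int\theta\,d\Pi_0$.

Suppose that $a\to\infty$. By \eqref{upper} and \eqref{lower}, both $\E\log\cI_0+Q_*$ and $\E\int\delta\,d\Pi_0$ are $O(\eta a)+o(a)$. Since $\eta$ is arbitrary, (a) follows from \eqref{far}. In case (b) we also get
\begin{equation}\label{mconc}
\E|m-\theta_*|^2\le C\eta a/n+o(a/n).
\end{equation}

Suppose that $a$ is bounded. Along a subsequence, $\sqrt n\,\omega\to h$ and $G_n/n\to G$. Condition (Q1) implies local asymptotic normality: for bounded $u_n$, the log-likelihood ratio of $u_n/\sqrt n$ against $0$ is
\[
u_n^\top\Delta_n-\tfrac12u_n^\top Gu_n+o_{\mathrm P_0}(1),\qquad\Delta_n=n^{-1/2}\sum_{i\le n}s_i\Rightarrow N(0,G).
\]
This is the array form of van der Vaart (1998, Theorem 7.2); uniform integrability supplies the Lindeberg condition and the law of large numbers in its proof. By contiguity and Le Cam's third lemma, under the truth $\Delta_n-Gh\Rightarrow N(0,G)$. Also, for each $u\in\mathbb R^d$, $Z(u/\sqrt n)-Z^\circ(u)\to0$ in probability, where
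\[
Z^\circ(u)=\exp\{(u-h)^\top(\Delta_n-Gh)-\tfrac12(u-h)^\top G(u-h)\}.
\]
The variable $Z(u/\sqrt n)$ has mean at most one and its limit law has mean one, so it is uniformly integrable. Restrict to an event on which $\Delta_n$ is bounded and use dominated convergence in $u$. This shows that $\int_{|u|\le A}|Z(u/\sqrt n)-Z^\circ(u)|\,du\to0$ in probability for every $A$.

By \eqref{upper}, the integral of $(1+|u|)Z(u/\sqrt n)\pi(u/\sqrt n)$ over $A<|u|\le\epsilon\sqrt n$ is at most
\[
e^{C+X}\sup_{|u|>A}(1+|u|)e^{-\beta|u-\sqrt n\theta_*|^2},
\]
which is small in probability for large $A$. Also $\Pi(\BB)\to1$ in probability by \eqref{far}. So $\cI_0$ and $\sqrt n\,m$ have the same limit laws as the corresponding Gaussian integrals of $Z^\circ$. Hence $\sqrt n(m-\theta_*)\Rightarrow N(0,\bar G^{-1})$, and the limit law of $\log\cI_0$ has mean
\[
\log\pi(0)+\tfrac d2\log(2\pi)-\tfrac12\log\det\bar G-\lim Q_*+\tfrac d2 .
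\]
By \eqref{upper} and Step 2, both $\log\cI_0$ and $n|m|^2$ are uniformly integrable. The means therefore converge, which proves (a).

Now consider case (b), and write $g=g_{n+1}$. From \eqref{mconc} if $a\to\infty$, and from the limit of $m$ if $a$ is bounded, we get
\begin{align}
\tfrac12\E(m-\omega)^\top g(m-\omega)
&=\tfrac12(\theta_*-\omega)^\top g(\theta_*-\omega)+\tfrac12\tr(\bar G_n^{-1}\bar g)+\{O(\sqrt\eta)+o(1)\}\,a/n\notag\\
&=\Psi_{n+1}-\Psi_n+\{O(\sqrt\eta)+o(1)\}\,a/n .\label{incr}
\end{align}
The second equality holds because adding $g$ to $G_n$ changes $\min Q_n$ and $\frac12\log\det\bar G_n$ by the two displayed terms, up to $O(|\omega|^2/n+n^{-2})$.

\medskip\noindent\emph{Step 5: the one-step risk.}
Let $f^*$ and $f_\theta$ now refer to observation $n+1$. Then $F_{n+1}-F_n=\E\,\KL(f^*\|f_\Pi)$. By \eqref{mom} and \eqref{far}, $\E\cE\le C\eta a/n+o(a/n)$. In view of Lemma \ref{lem:one}(b) and \eqref{incr}, it remains to prove
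\begin{equation}\label{tail}
\E\,T(f_\Pi)\le C\eta a/n+o(a/n).
\end{equation}

Under (T$_2$), choose $\epsilon$ so small that $T(f_\theta)\le\eta(|\theta|^2+|\omega|^2)$ on $\BB$ for large $N$. Since $f_\Pi\ge e^{-\Lambda}f_{\Pi_0}$ and $T$ is convex,
\[
T(f_\Pi)\le\Lambda+\eta\int(|\theta|^2+|\omega|^2)\,d\Pi_0 .
\]
So \eqref{tail} follows from \eqref{mom} and \eqref{far}.

If $\omega=0$, then $T(f_\theta)$ may be infinite, and we use a second small-ball index. Define $j_2$ in the same way as $j_1$, with $f_\theta(z_{n+1})/f^*(z_{n+1})$ in place of $Z(\theta)$. Lemma \ref{lem:one}(b) gives $\mathrm P(f_\theta<f^*/4)\le C\eta|\theta|^2$ on $\BB$. Hence $\mathrm P(j_2>j)\le C\eta4^{-j}/n$ for all $j\ge0$, and $\E j_2\le C\eta/n$.

On at least half of $B_{\max(j_1,j_2)}$, both likelihood ratios are at least $1/4$. Therefore $f_\Pi/f^*\ge c\,2^{-d(j_1+j_2)}/\cI$ at $z_{n+1}$, and
\[
\log_+\frac{f^*}{4f_\Pi}\le C(1+\log_+\cI+j_1)\mathbf 1\{f_\Pi<f^*/4\}+Cj_2 .
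\]
Integrate first over $z_{n+1}$ and use the probability bound in Lemma \ref{lem:one}(b). This gives
\[
\E\,T(f_\Pi)\le C\,\E[(1+\log_+\cI+j_1)\cE]+C\eta/n .
\]
By Steps 2 and 3, the first factor has $L^2$ norm at most $C$, and $\cE$ has $L^2$ norm at most $C\eta/n+o(1/n)$. This proves \eqref{tail}. Letting $\eta\to0$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $n\in\{N,N+M\}$. We have $Z_n=e^{-n(\kappa_n+\xi)}$ and $|\log\int Z_n\pi|\le Cn\|\kappa_n+\xi\|$. So the event $\|\xi\|>\rho$ contributes $O(n^{-2})$ to $F_n$. On its complement, use Lemma \ref{lem:smooth}(b), and apply part (c) to each $\Gamma_j$. Implicit differentiation gives
\[
\Gamma_0''[\zeta,\zeta]=-\nabla\zeta(\theta_n)^\top\{\nabla^2\kappa_n(\theta_n)\}^{-1}\nabla\zeta(\theta_n),
\]
whose mean is $-\tr(J_n^{-1}V_n)$. Thus
\[
F_n=\Phi_n-\tfrac d2\log(2\pi)+B(\kappa_n,\mu_n)/n+O(n^{-2}),
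\]
where, with derivatives at $\kappa$ and with $\zeta,\zeta'$ independent of law $\mu$,
\[
B(\kappa,\mu)=\Gamma_2(\kappa)+\E\big\{\tfrac12\Gamma_1''[\zeta,\zeta]+\tfrac16\Gamma_0'''[\zeta,\zeta,\zeta]+\tfrac18\Gamma_0^{(4)}[\zeta,\zeta,\zeta',\zeta']\big\}.
\]

Write $B_n=B(\kappa_n,\mu_n)$, which is bounded, and put $t=M/(N+M)$. Then
\[
\kappa_{N+M}=(1-t)\kappa_N+t\kappa',\qquad\mu_{N+M}=(1-t)\mu_N+t\mu',
\]
where $\kappa'$ is bounded and $\mu'$ has bounded moments. If $t$ is below a small constant, then $\kappa_{N+M}$ lies in the ball of Lemma \ref{lem:smooth} about $\kappa_N$. There $B$ is Lipschitz in $\kappa$ and quadratic in $\mu$, so $|B_{N+M}-B_N|\le Ct$. For larger $t$ the same bound follows from boundedness. Hence
\[
\Big|\frac{B_{N+M}}{N+M}-\frac{B_N}N\Big|=\frac{|(1-t)B_{N+M}-B_N|}N\le\frac{Ct}N .
\]
Since $M\ge1$, we also have $N^{-2}\le2t/N$. The bound follows from $R(q_\pi)=F_{N+M}-F_N$.
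\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dqm}]
The main term of \eqref{dqm} is $\Psi_{N+M}-\Psi_N$. If $\liminf M/N>0$, apply Lemma \ref{lem:marg}(a) at $N$ and at $N+M$. The error is $o(1+(N+M)|\omega^*|^2)$, which has the required order.

If $M\le N$ and (i) or (iii) holds, sum Lemma \ref{lem:marg}(b) over $N\le n<N+M$. The lemma holds along every sequence $n_N$, so its error is uniform in this range. The total error is $o(M/N+M|\omega^*|^2)$. Any sequence of horizons splits into subsequences of these two kinds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ic}]
(a) Let $\phi(z,\omega)$ be a polynomial in log-likelihood ratios of one observation and their derivatives. We have $\partial_\omega(\phi f_\omega)=(\partial_\omega\phi+\phi\,\partial_\omega\log f_\omega)f_\omega$. So, by (F1), every derivative of $\phi f_\omega$ has bounded $L^1$ norm. By Fubini's theorem, $\E_\omega\phi$ has bounded derivatives of all orders.

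It follows that $\|\psi\|_{C^r}\le C_rM$ for every $r$. This is immediate from Lemma \ref{lem:smooth}(a) when $M/N$ exceeds a small constant. Otherwise, put $\kappa'=(K_{N+M}-K_N)/M$ and use
\[
K_{N+M}(\theta_{N+M})-K_N(\theta_N)=N\int_0^{M/N}\kappa'\big(\theta(\kappa_N+\tau\kappa')\big)\,d\tau ;
\]
the other terms of $\Phi_{N+M}-\Phi_N$ are then bounded in $C^r$.

Next let $\varphi$ be smooth and supported in $\Omega_1$. We claim that, uniformly on $\Omega$,
\begin{equation}\label{boot}
\cB\varphi=\sum_{j=1}^kN^{-j}\mathcal D_j\varphi+O\big(N^{-k-1}\|\varphi\|_{C^{2k+2}}\big),
\end{equation}
where the $\mathcal D_j$ are linear differential operators whose coefficients have bounded derivatives of all orders.

For $\omega$ in a fixed small neighborhood of the closure of $\Omega_1$, apply Lemma \ref{lem:smooth} to the full model, whose best approximating point is $\omega$. Expand $\varphi(\operatorname{argmin}\kappa)$ to order $2k+1$. The expected remainder is as stated in \eqref{boot}. The term of degree $l$ is a homogeneous polynomial in derivatives of $\xi$ at $\omega$, with coefficients linear in the derivatives of $\varphi$ at $\omega$. Its mean vanishes for $l=1$. For $l\ge2$, the moment--cumulant formula makes its mean a polynomial in $1/N$, with lowest power at least $l/2$ and with products of averaged cumulants as coefficients. These are smooth in $\omega$ by the first paragraph.

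For $\omega$ outside that neighborhood, (F1) shows that $\hat\omega\in\Omega_1$ forces $\|\xi\|\ge c$. This has probability $O(N^{-k-1})$, which completes the proof of \eqref{boot}.

The operator $\cB$ has norm at most two in the supremum norm, and the $\mathcal D_j$ do not enlarge supports. Induction on $l$ therefore gives
\[
\cB^l\psi=\sum_{j=l}^kN^{-j}\psi_{l,j}+O(MN^{-k-1}),\qquad1\le l\le k+1,
\]
where each $\psi_{l,j}$ is supported in $\Omega_1$ and has derivatives of order $O(M)$. In particular, $\cB^{k+1}\psi=O(MN^{-k-1})$. Since $\E_\omega\hat R_k=\psi(\omega)-(-\cB)^{k+1}\psi(\omega)$, part (a) follows from Theorem \ref{thm:smooth}.

(b) Choose $N_1\ge2$ and $N_{j+1}\ge2N_j$ with $M_{N_j}\ge N_j^{j+1}$. Let $T_l$ be the Chebyshev polynomial of degree $l$. Take a smooth function $\varsigma$ on $[-3/4,3/4]$ with $\varsigma(0)=0$ and
\[
\tfrac12\varsigma(\gamma)^2=2+\sum_{j\ge1}N_j^{-j}T_{N_j+1}(8\gamma-3),\qquad1/4\le\gamma\le1/2 .
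\]
Such a function exists because the right side is at least one, and is $C^\infty$ by the bound $\|T_l^{(r)}\|_\infty\le l^{2r}$ on $[-1,1]$.

Let $\Omega=[-1,1]\times[-3/4,3/4]$ and $\Omega_0=\{0\}\times[1/4,1/2]$, with the uniform prior on $\Theta=[-1,1]$. A datum is an independent pair with laws $N(\theta,1)$ and Bernoulli$((1+\gamma)/2)$. A target is an independent pair with laws $N(\theta,1)$ and $N(\varsigma(\gamma),1)$. Assumption (F) holds.

On $\Omega_0$ we have $R(q_\pi)=R_0+M\varsigma(\gamma)^2/2$, where $R_0$ does not depend on $\gamma$. The mean of any integrable estimator is a polynomial in $\gamma$ of degree at most $N$. At $N=N_j$, the Chebyshev coefficient of the bias of degree $N_j+1$ therefore has absolute value $M_{N_j}N_j^{-j}\ge N_j$. Such a coefficient is at most twice the supremum norm, so the maximal bias is at least $N_j/2$.
\end{proof}

\end{document}
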